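\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Free transformations of $S^1\times S^n$ of arbitrary odd period]{Free transformations of $S^1\times S^n$\\ of arbitrary odd period}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\sig}{\widetilde{\sigma}}
\newcommand{\Pic}{\operatorname{Pic}}
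\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\begin{abstract}
We classify the free actions of a cyclic group of any odd order $\ell$ on $S^1\times S^n$ up to topological conjugacy, with no indeterminacy. Q.~Khan (2017) treated square-free odd $\ell$, up to a finite indeterminacy.

The complete invariants are a $\rho$-invariant, a Reidemeister torsion of the end of an infinite cyclic cover, and an element of the Bass group $NK_1$. We determine which values occur. It follows that every free transformation of odd period is conjugate to its inverse. For even $\ell$ and homologically trivial actions, the invariants become complete once the normal invariant is added.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $\ell>1$ and $n\geq1$. Let $\cA_\ell^n$ be the set of conjugacy classes of cyclic groups of homeomorphisms of $S^1\times S^n$ that have order $\ell$ and act freely. Let $(T_\ell)$ be the class of the group generated by a rotation of $S^1$ through $2\pi/\ell$. Jahren and Kwasik determined $\cA_2^n$ \cite{JK}. For square-free odd $\ell$, Khan gave a finite-to-one parametrization of $\cA_\ell^n$ \cite{Kh}. He left open its fibres, and the case where $\ell$ has a square factor. Nagy, Nicholson and Powell have since classified the manifolds homotopy equivalent to the product of a circle and a lens space, up to simple homotopy equivalence \cite{NNP}; see also \cite{Nic}. We determine $\cA_\ell^n$ exactly for all odd $\ell$.

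Let $k,d>1$. Put $G=C_d=\langle s\rangle$ and $\Gamma=\langle t\rangle\times G$, where $t$ has infinite order. Let $R$ be the complex representation ring of $G$ modulo the regular representation, and let $R^\pm$ be the eigenspaces of conjugation. Each $\xi\in\Q R$ is uniquely a sum $\sum_{\chi\neq1}\xi_\chi\chi$ over the nontrivial characters. Put $\omega(s)=e^{2\pi i/d}$ and $\delta=\omega-\ol\omega\in R$.

For a $\Z G$-module $J$, let $\ol J$ be its twist by $g\mapsto g^{-1}$, and put $J_\chi=J\otimes_\chi\C$. The group $\Pic=\Pic(\Z G)$ of invertible modules is $\wt K_0(\Z G)$. We write
\[
\Pic^-(\Z G)=\Pic(\Z G)/\{Q\otimes\ol Q\}.
\]
A \emph{metrized line} is an invertible module $J$ with norms on the complex lines $J_\chi$, $\chi\neq1$, compatible with complex conjugation. Their isometry classes form a group $\widehat{\Pic}$ under tensor product. A \emph{hermitian line} is an invertible module $J$ with a nonsingular $\Z G$-valued hermitian form $h$ that is positive at the trivial character. It defines $|J,h|\in\widehat{\Pic}$ by $\|v\|^2=|h(v,v)|$.

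For $q\in(\Z/d)^\times$, let $L_{d,q}$ be the $(2k-1)$-dimensional lens space of the representation $\omega^q+(k-1)\omega$. Put
\[
\rho_q=\frac{1+\omega^q}{1-\omega^q}\Big(\frac{1+\omega}{1-\omega}\Big)^{k-1}\in\Q R .
\]
Let $\Delta_q$ be $\Z G$ with the norms $\|1\|_\chi^{-2}=|\chi(s)^{q'}-1|\,|\chi(s)-1|^{k-1}$, where $qq'=1$. These are the $\rho$-invariant and the Reidemeister torsion of $L_{d,q}$. For odd $d$, let $\cB^k_{d,q}\subset \Q R\times\widehat{\Pic}$ be the set of pairs
\[
\big(\rho_q+\xi,\ \Delta_q\cdot|J,h|\big),\qquad \xi\in2\delta^{2-k}R^+,\quad \operatorname{sign}h_\chi=(-1)^{\xi_\chi/2}\ \text{ for all }\chi\neq1 .
\]
Here $(J,h)$ is a hermitian line, and $\xi_\chi/2$ lies in $\Z[1/d]$ and so has a parity. Put $\cB_d^k=\bigcup_q\cB^k_{d,q}$.

Recall that $NK_1(\Z G)$ is the kernel of $K_1(\Z G[t])\to K_1(\Z G)$. For $d\mid\ell$ let
\[
U_{\ell,d}=\{u\in(\Z/\ell)^\times : u\equiv1 \bmod \ell/d\},\qquad \gamma_u(s)=s^u,\quad\gamma_u(t)=t\,s^{(1-u)d/\ell}.
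\]
Through the automorphisms $\gamma_u$ of $G$ and of $\Z G[t]$, this group acts on $\cB_d^k\times NK_1(\Z G)$. We let $-1$ act by changing the sign of the $\Q R$-coordinate only.

\begin{thm}[Classification Theorem]\label{thm:main}
Let $\ell>1$ be odd. If $n=1$ or $n$ is even, then $\cA_\ell^n=\{(T_\ell)\}$. For $k>1$, the invariants $(\rho,\Delta,\nu)$ of Section~\ref{sec:inv} give a bijection
\[
\cA_\ell^{2k-1}-\{(T_\ell)\}\ \xrightarrow{\ \approx\ }\ \coprod_{1<d\,\mid\,\ell}\big(\cB_d^k\times NK_1(\Z C_d)\big)\big/\big(\{\pm1\}\times U_{\ell,d}\big).
\]
The sets $\cB^k_{d,q}$ are disjoint. In $\cB^k_{d,q}$ the element $\xi$ ranges over the lattice of rank $(d-1)/2$ defined by one further condition for each $1<e\mid d$: the sum of the $\xi_\chi/2$ over the conjugate pairs of characters of order $e$ is even. For each such $\xi$, the second coordinates form a torsor under $\Pic^-(\Z C_d)$.
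\end{thm}

For example, the classes in $\cA_3^3-\{(T_3)\}$ correspond to the numbers in $\frac13+4\Z$. Let $\Cl_p^-$ be the class group of $\Q(\zeta_p)$ modulo that of its real subfield.

\begin{cor}\label{cor:prime}
Let $p$ be an odd prime and $k>1$. Then $\cA_p^{2k-1}-\{(T_p)\}$ is a disjoint union indexed by the $q\in(\Z/p)^\times$ modulo signs and $k$-th powers. The term indexed by $q$ is the orbit set of the cyclic group $\{u:u^k=\pm1\}$, of order $2\gcd(k,\frac{p-1}2)$, acting on $\cB^k_{p,q}\approx\Z^{(p-1)/2}\times\Cl_p^-$.
\end{cor}

\begin{cor}\label{cor:orbit}
Let $\ell>1$ be odd.
\begin{enumerate}
\item Every generator of a free $C_\ell$-action on $S^1\times S^n$ is conjugate to its inverse.
\item Let $k>1$. The elements of $\cA_\ell^{2k-1}$ are distinguished by the homeomorphism types of their orbit spaces if and only if $\ell$ is square-free.
\end{enumerate}
\end{cor}

The ``if'' part of (2) is \cite[Theorem 1.6]{Kh}. The converse shows that the homothety obstruction anticipated there is nonzero.

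\begin{rem}
The group $NK_1(\Z C_d)$ vanishes exactly when $d$ is square-free (see \cite[Theorem C]{Nic}). Otherwise it is a countably infinite sum of copies of a finite group \cite{CPT26}. Like the class groups, it is algebraic input that we do not compute.

For square-free $\ell$, Theorem~\ref{thm:main} identifies the fibres of Khan's surjection, with two adjustments. First, the involution whose coinvariants appear in \cite{Kh} must be $Q\mapsto Q^*=\ol Q{}^{-1}$ and not $Q\mapsto\ol Q$. For $d=23$ these give $\Z/3$ and $0$ respectively, and the former agrees with \cite[Theorem D]{NNP}. Second, the group $\{u:u^k=\pm1\}$ can have order greater than $2\gcd(k,\varphi(d)/2)$ when $d$ has several prime factors.
\end{rem}

We deduce Theorem~\ref{thm:main} from three results, the first two of which hold for all orders. A \emph{marked manifold} is a closed topological manifold $M$ homotopy equivalent to some $X_q=S^1\times L_{d,q}$, with an isomorphism $\pi_1M\cong\Gamma$ and a generator of $H_{2k-1}(\wt M)\cong\Z$. Let $\cM_d^k$ be the set of these, up to marking-preserving homeomorphism. The group $\{\pm1\}\times\Aut(\Gamma)$ acts on it by changing the marking.

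\begin{thm}\label{thm:reduction}
Let $\ell,k>1$ be any integers. The homologically trivial classes in $\cA_\ell^{2k-1}-\{(T_\ell)\}$ correspond bijectively to
\[
\coprod_{1<d\,\mid\,\ell}\cM_d^k\big/\big(\{\pm1\}\times\Aut(\Gamma,\Pi)\big),
\]
where $\Aut(\Gamma,\Pi)$ is the stabilizer of the subgroup $\Pi=\langle t^{\ell/d}s\rangle$.
\end{thm}

Let $\cS(X)$ be the set of homotopy equivalences $f\colon M\to X$ from closed manifolds, up to homotopy and homeomorphism of $M$. Let $\eta(f)\in\cN(X)$ be the normal invariant. A \emph{form} is a nonsingular $(-1)^k$-quadratic form $P$ on a finitely generated projective $\Z G$-module. It has a reduced multisignature $\sig(P)\in R$ and a discriminant $\fd(P)\in\widehat{\Pic}$; see Section~\ref{sec:forms}.

\begin{thm}\label{thm:structure}
Let $d,k>1$ be any integers, $L=L_{d,q}$ and $X=S^1\times L$.
\begin{enumerate}
\item An element of $\cS(X)$ is determined by $(\eta,\rho,\Delta,\nu)$.
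\item Let $\eta\in\cN(X)$ have zero surgery obstruction in $L^h_{2k}(\Gamma)$. Then $\eta|_L$ is the normal invariant of a simple homotopy equivalence $L'\to L$. The triples $(\rho,\Delta,\nu)$ that occur with $\eta$ are exactly the triples
\[
\big(\rho(L')+\sig(P),\ \Delta_q\,\fd(P),\ \nu\big),\qquad P\text{ a form},\quad \nu\in NK_1(\Z G).
\]
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:marked}
For odd $d>1$ and $k>1$, the map $(\rho,\Delta,\nu)\colon\cM_d^k\to\cB_d^k\times NK_1(\Z G)$ is bijective.
\end{thm}

Theorems~\ref{thm:reduction} and~\ref{thm:structure} give a conjugacy criterion for even $\ell$ as well. Two homologically trivial free actions, not in $(T_\ell)$, are conjugate if and only if some homotopy equivalence of their orbit spaces matches the subgroups $\pi_1(S^1\times S^n)$, has zero normal invariant, and preserves $\rho$, $\Delta$ and $\nu$. This falls short of an explicit list for even $\ell$, because we do not compute the normal invariants of the self-equivalences of $X$. We also do not treat homologically nontrivial actions of even order.

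The model for these results is Wall's classification of fake lens spaces \cite[\S14E]{Wall}. The main new tool is $\Delta$. Its underlying module is Siebenmann's end obstruction, whose role here was noted in \cite{Kh}. Its norms adapt Farber's Poincar\'e--Reidemeister metric \cite{Far} to an open manifold, and $\widehat{\Pic}$ is a version of the arithmetic class group of \cite{CPT02}. The invariant $\rho$ is the projective $\rho$-invariant mentioned in \cite{Kh}, and $\nu$ is the Nil part of the torsion used in \cite{NNP}. These three invariants depend only on the marking. So for odd $\ell$ we never need to compute with homotopy self-equivalences, which caused the indeterminacy in \cite{Kh}.

All manifolds are topological. Since $\Gamma$ is abelian, surgery and the $s$-cobordism theorem are available also when $2k=4$ \cite{KS,FQ}.

\section{Classification of marked homotopy types}

An action of odd order on $S^1\times S^n$, $n\geq2$, is automatically trivial on homology. The following is essentially \cite[Proposition 2.1]{Kh}.

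\begin{prop}\label{prop:homotopy}
Let $n\geq2$. Let a cyclic group $C$ of order $\ell$ act freely on $S^1\times S^n$ and trivially on its homology, with orbit space $M$. Then $\pi_1M\cong C_\infty\times C_d$ for some $d\mid\ell$. If $d=1$, then $C\in(T_\ell)$. If $d>1$, then $n=2k-1$ and $M\simeq X_q$ for some $q$.
\end{prop}

\begin{proof}
The subgroup $\pi_1(S^1\times S^n)$ is central with cyclic quotient. So $\pi_1M$ is abelian of rank one, and its torsion subgroup $G$ embeds in $C$. The finite-dimensional space $\ol M=\wt M/G$ is, up to homotopy, an oriented $S^n$-fibration over $BG$.

Suppose $d>1$. By the Gysin sequence, the Euler class generates $H^{n+1}(G;\Z)$ and has order $d$. Hence $n=2k-1$, and this class is the Euler class of some $L_{d,q}$. Obstruction theory gives $L_{d,q}\simeq\ol M$. A deck transformation of $\ol M$ has degree one and is the identity on $\pi_1$, so it is homotopic to the identity \cite[\S29]{Coh}. Since $M$ is homotopy equivalent to the mapping torus of a generator, $M\simeq X_q$.

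If $d=1$, then likewise $M\simeq S^1\times S^n$. Any closed manifold of this homotopy type is homeomorphic to $S^1\times S^n$, by geometrization for $n=2$ and by surgery for $n\geq3$. As $C_\infty$ has only one subgroup of index $\ell$, the homeomorphism lifts to a conjugacy.
\end{proof}

Each marked manifold has a marking-preserving homotopy equivalence to $X_q$, for a unique $q$. Indeed, the Euler class of $\ol M$ determines $q$. Moreover, the automorphisms of $\Gamma$ fixing $s$ are realized on $X_q$ by a reflection of $S^1$ and by the Dehn twist $(z,[v])\mapsto(z,[z^{q/d}v_1,z^{1/d}v_2,\dots,z^{1/d}v_k])$.

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
By covering theory, two actions are conjugate if and only if some homeomorphism of their orbit spaces matches the subgroups $\pi_1(S^1\times S^n)$. Put $m=\ell/d$. An infinite cyclic subgroup of $\Gamma$ with quotient $C_\ell$ has a generator $t^ms^r$ with $\gcd(m,r,d)=1$. Choose $b$ with $r+mb$ prime to $d$. Then $t\mapsto ts^b$, followed by an automorphism of $G$, carries this generator to $t^ms$. So the orbit space has a marking in which the subgroup is $\Pi$, unique up to $\{\pm1\}\times\Aut(\Gamma,\Pi)$.

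Conversely, the cover of a marked manifold corresponding to $\Pi$ is homotopy equivalent, hence homeomorphic, to $S^1\times S^{2k-1}$. Its deck group $\Gamma/\Pi$ is cyclic of order $\ell$ and acts trivially on homology.
\end{proof}

\section{Invariants of the infinite cyclic cover}\label{sec:inv}

Let $M$ be a marked manifold of the marked homotopy type of $X_q$, and put $\ol M=\wt M/G\simeq L_{d,q}$. Make a map $M\to S^1$ classifying this cover transverse to a point. The preimage lifts to a closed hypersurface $N$ with
\[
\ol M=U_-\cup_NU_+,\qquad tU_+\subset U_+ .
\]
Orient $N$ so that it represents the generator of $H_{2k-1}(\ol M)$ given by the marking. Chains and cochains have coefficients in $\Z G$ unless stated otherwise. We often use that $H_*(\ol M;\C_\chi)=0$ for $\chi\neq1$, and that $H_k(\ol M;\C)=0$.

\subsection*{The $\rho$-invariant}
For an oriented $2k$-manifold $V$ over $BG$, let $\sigma_\chi(V)$ be the signature of its intersection form with coefficients in $\C_\chi$, multiplied by $i$ if $k$ is odd. Put $\sig(V)=\sum_{\chi\neq1}(\sigma_\chi-\sigma_1)\chi$. Recall that $\rho(N)=\sig(V)/r$ whenever $V$ is compact and bounds $r$ copies of $N$. We fix signs so that $\rho(L_{d,q})=\rho_q$; see \cite[\S3]{MW}. Define
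\[
\rho(M)=\rho(N).
\]
After a translation, any two choices of $N$ cobound a compact $V\subset\ol M$. The intersection forms of $V$ factor through $H_k(\ol M;\C_\chi)=0$. So $\rho(M)$ is well defined.

\subsection*{The torsion of the end}
A chain complex is \emph{perfect} if it is equivalent to a bounded complex of finitely generated projective modules.

\begin{lem}\label{lem:end}
The complexes $C(U_\pm)$ are perfect. With coefficients in $\Z G$ or $\C_\chi$, restriction gives $H^*(\ol M)\cong\varinjlim_jH^*(t^jU_+)$, and similarly for $U_-$.
\end{lem}

\begin{proof}
By Mayer--Vietoris, $C(U_+)\oplus C(U_-)$ is perfect, hence so is each summand. Thus $H_*(\ol M,U_+)$ is finitely generated. A power of $t$ moves any given cycle into $U_+$. So $t$ acts nilpotently on this homology, and by universal coefficients on the cohomology. Therefore $\varinjlim H^*(\ol M,t^jU_+)=0$.
\end{proof}

A perfect complex $C$ has a determinant $\det C=\bigotimes_i(\Lambda^{\rm top}C_i)^{(-1)^i}$ \cite{KM}. It is functorial for quasi-isomorphisms and multiplicative in exact sequences, and $(\det C)_\chi=\det H_*(C_\chi)$. The signs in these isomorphisms play no role, since we use only isomorphism classes and absolute values. We write $\det(Y,A)$ for $\det C(Y,A)$, and we write tensor products and inverses of nonzero vectors multiplicatively. For a compact manifold $A$, the simple homotopy type gives a generator $b_A$ of $\det(A)$ up to $\pm G$. Poincar\'e duality is a simple equivalence \cite[Essay III]{KS}, so it respects these generators.

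Let $Y$ be an oriented $2k$-manifold over $BG$ with compact boundary, which agrees outside a compact set with $U_+$, $U_-$ or $\ol M$. Let $\chi\neq1$. By Lemma~\ref{lem:end}, ordinary and compactly supported cohomology with coefficients in $\C_\chi$ agree. So intersection pairs $H_i(Y,\partial Y;\C_\chi)$ perfectly with $H_{2k-i}(Y;\C_\chi)$, and it trivializes $\det(Y,\partial Y)_\chi\otimes\ol{\det(Y)_\chi}$. Let $\Delta(Y)\in\widehat{\Pic}$ be $\det(Y)$ with the norms
\begin{equation}\label{eq:norm}
\|y\|^2=|(y/b_{\partial Y})\,\ol y|,\qquad y\in\det(Y)_\chi .
\end{equation}

If $L'$ is simple homotopy equivalent to $L_{d,q}$, then $b_{L'}\in\det(L')_\chi=\C$ is the Reidemeister torsion of $L_{d,q}$. Hence $\Delta(L'\times[0,\infty))=\Delta_q$.

\begin{lem}\label{lem:glue}
If $Y=A\cup_NU_+$ with $A$ compact, then $\Delta(Y)=\Delta(U_+)$. Moreover $\Delta(U_+)\,\Delta(U_-)=\Delta_q^2$.
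\end{lem}

\begin{proof}
Let $Y=A\cup_NU_+$, where $A$ is compact or $A=U_-$. The long exact sequences of
\[
C(U_+)\to C(Y)\to C(A,N),\qquad C(A,\partial Y)\to C(Y,\partial Y)\to C(U_+,N)
\]
with coefficients in $\C_\chi$ are dual to each other. So for $u\in\det(U_+)_\chi$ and $a\in\det(A,N)_\chi$ we have
\[
\|ua\|^2=\|u\|^2\,|(ab_N/b_{\partial Y})\,\ol a|.
\]
If $A$ is compact and $a=b_A/b_N$, the last factor is $1$, because duality is simple. If $A=U_-$, it is $\|ab_N\|^2$, so $\Delta(U_+)\Delta(U_-)=\Delta(\ol M)$. Finally, $\ol M$ is $\C_\chi$-acyclic, so \eqref{eq:norm} is the usual absolute value on $\det(\ol M)_\chi=\C$. Since $\ol M\simeq L_{d,q}$, this gives $\Delta(\ol M)=\Delta_q^2$.
\end{proof}

Define
\[
\Delta(M)=\Delta(U_+).
\]
By the first assertion of the lemma, this is independent of $N$.

\subsection*{The Nil invariant}
The Bass--Heller--Swan decomposition is
\begin{equation}\label{eq:BHS}
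\Wh(\Gamma)=\Wh(G)\oplus\Pic(\Z G)\oplus NK_1^+\oplus NK_1^- ,
\end{equation}
where $NK_1^\pm\cong NK_1(\Z G)$ comes from $\Z G[t^{\pm1}]$. Here $SK_1(\Z G)=0$ and $\Wh(G)$ is free abelian. The duality involution $x\mapsto\ol x$ is the identity on $\Wh(G)$, is $Q\mapsto\ol Q$ on $\Pic$, and exchanges $NK_1^\pm$. See \cite[XI, XII]{Bass} and \cite[\S3]{Nic}. Automorphisms of $\Gamma$ preserve the sum of the first two terms, and they preserve or exchange the last two.

Every self-equivalence of $X_q$ is simple \cite[\S6]{NNP}. So is the product of $\id_{S^1}$ with a homotopy equivalence of lens spaces. Hence all homotopy equivalences $M\to S^1\times L_{d,q'}$, for all $q'$, have the same torsion $\tau(M)\in\Wh(\pi_1M)=\Wh(\Gamma)$. By duality, $\ol{\tau(M)}=-\tau(M)$. Define $\nu(M)$ to be the $NK_1^+$-component of $\tau(M)$.

\section{Arithmetic of signatures and discriminants}\label{sec:forms}

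Let $P$ be a form, with $(-1)^k$-hermitian pairing $\lambda$. Its rank is even, as one sees after augmentation to $\Z$. Define $\sig(P)$ as for manifolds; then $\sig(P)\in2R^{(-1)^k}$. The module $\det P$, with the appropriate one of $\pm\det\lambda$, is a hermitian line, and we let $\fd(P)$ be its class in $\widehat{\Pic}$. Diagonalizing over $\C$ shows that
\begin{equation}\label{eq:sign}
\text{the sign of this hermitian line at $\chi$ is }(-1)^{\sig(P)_\chi/2}.
\end{equation}

For $Q\in\Pic$, the module $Q\otimes\ol Q{}^{-1}$ is canonically a hermitian line, in which $w/\ol w$ has norm one. Write $\fh(Q)$ for its class in $\widehat{\Pic}$. This is the discriminant of the hyperbolic form $H(Q)$. For every hermitian line,
\begin{equation}\label{eq:square}
\ol{|J,h|}=|J,h|^{-1},\qquad |J,h|^2=\fh(J).
\end{equation}

We quote the simple surgery groups of cyclic groups; see \cite{HT} and \cite[Theorem 2.1]{MW}.
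\begin{itemize}
\item[(L1)] The map $\sig$ on $L^s_{2k}(G)$ has kernel $L_{2k}(1)$ and image $4R^{(-1)^k}$.
\item[(L2)] The odd-dimensional groups $L^s_*(G)$ vanish, except that $L_3^s(G)=\Z/2$ for even $d$. That group maps isomorphically to $L_3(C_2)$, by the codimension one Arf invariant. It is generated by the product of the Kervaire problem with a circle representing $s$.
\end{itemize}

The next lemmas use standard local-global arguments. For odd $d$, the assertion about $L^p$ below is due to Bak \cite{Bak}.

\begin{lem}\label{lem:line}
A hermitian line that is positive at every character and trivial over every $\Z_pG$ is isomorphic to $Q\otimes\ol Q{}^{-1}$ for some $Q$.
\end{lem}

\begin{proof}
The algebra $\Q G$ is a product of CM fields and of one copy of $\Q$ for each real character. By the Hasse norm theorem the line is rationally trivial. So it is a fractional ideal $J$ with the form $x\ol y$. By hypothesis $J\otimes\Z_p=x_p\Z_pG$ with $x_p\ol x_p=1$. The real characters take values $\pm1$ on $x_p$.

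Multiplying $J$ by a global sign in each factor $\Q$, we make these values $1$ for $p=2$. For odd $p$, the real characters belong to different local factors of $\Z_pG$, so we make the values $1$ by changing the generator $x_p$. We may take $x_p=1$ for almost all $p$. By Hilbert's Theorem 90, $x_p=y_p/\ol y_p$. Let $Q$ be the ideal with local generators $y_p$.
\end{proof}

\begin{lem}\label{lem:form}
Let $P$ be a form with $\sig(P)=0$.
\begin{enumerate}
\item If $\fd(P)=1$, then $P$ is free, and its class in $L^h_{2k}(G)$ lies in $L_{2k}(1)$.
\item In any case $\fd(P)\in\fh(\Pic)$, and the class of $P$ in $L^p_{2k}(G)$ lies in $L_{2k}(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $\det P$ is free, so is $P$. It has a basis in which the unit $\det\lambda$ has absolute value one at every character. This unit has finite order, so it lies in $\pm G$ by Higman's theorem. Hence the based form is simple, and (L1) applies.

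(2) After adding a form induced from $\Z$, we may assume that $P\otimes_{\Z G}\Z$ is hyperbolic. Then all $\sigma_\chi(P)$ vanish. Forms over $\Z_pG$ are determined by their reductions modulo the radical \cite{Wall73}. That quotient ring is a product of finite fields.

A factor on which the involution is trivial is $\F_p$, reached through a real character, which we may take to be trivial if $p=2$. There $P$ is hyperbolic: it is the reduction of a form over $\Z$ with zero signature, which is itself hyperbolic if $p=2$. On the remaining factors every form of even rank is hyperbolic. So $P$ is hyperbolic over each $\Z_pG$.

By \eqref{eq:sign} and Lemma~\ref{lem:line}, $\fd(P)=\fh(Q)$ for some $Q$. Now apply (1) to $P\oplus H(Q^{-1})$.
\end{proof}

\begin{lem}\label{lem:odd}
Let $d$ be odd.
\begin{enumerate}
\item The homomorphism $\fh$ induces an injection $\Pic^-(\Z G)\to\widehat{\Pic}$.
\item Signs indexed by the conjugate pairs of nontrivial characters come from a hermitian line if and only if, for each $1<e\mid d$, an even number of pairs of order $e$ have sign $-1$. Two hermitian lines with the same signs differ by some $Q\otimes\ol Q{}^{-1}$.
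\item The pairs $(\sig(P),\fd(P))$ are exactly the pairs $(\xi,|J,h|)$ with $\xi\in2R^{(-1)^k}$ and $\operatorname{sign}h_\chi=(-1)^{\xi_\chi/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
We first note that the group $V_p$ of units of augmentation one in $\Z_pG$ has trivial Tate cohomology for the involution. If $p\nmid d$, it is the unit group of a product of unramified or split quadratic extensions. If $p\mid d$, the same holds for finite fields after dividing by a pro-$p$ group, and $p$ is odd.

(1) Clearly $\fh(Q\otimes\ol Q)=1$. Suppose $\fh(Q)=1$, with $Q$ a fractional ideal. Then $Q\ol Q{}^{-1}=y\Z G$, where $y\ol y=1$ and $y$ has augmentation $1$. Write $y=z/\ol z$ and replace $Q$ by $z^{-1}Q$, so that $Q=\ol Q$. If $\beta_p$ is a local generator, then $\beta_p/\ol\beta_p\in V_p$. So we may choose $\beta_p=\ol\beta_p$. Scaling by $\Z_p^\times$, we may also assume that the augmentations of the $\beta_p$ are all the same rational number.

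For a CM field $F$, the idele class group of $F^+$ modulo norms has order two, and it is generated by a sign at one real place. Hence the finite idele $(\beta_p)$ is a global element times a norm. Thus $Q\cong Q_1\otimes\ol Q_1$ for some $Q_1$.

(2) Locally a hermitian line is given by an invariant element of $V_p$, which is a norm. So the line is trivial over every $\Z_pG$. Hilbert reciprocity in $\Q(\zeta_e)/\Q(\zeta_e)^+$ gives the parity condition, and Lemma~\ref{lem:line} gives the last assertion.

Conversely, given signs satisfying the parity condition, class field theory provides $x=\ol x\in\Q G^\times$, of augmentation one and with these signs, that is a norm at every finite place. The lattice with local generators $y_p$, where $xy_p\ol y_p=1$, is a hermitian line for the form $xv\ol w$.

(3) The condition is necessary by \eqref{eq:sign}. Given $(\xi,J,h)$, take $x$ as in (2) with the signs of $h$. Consider the $(-1)^k$-hermitian form over $\Q G$ that is a hyperbolic plane on the factor $\Q$ and is $(s-s^{-1})^k\langle x,-1\rangle$ on the other factors. It is hyperbolic over every $\Q_pG$. So it contains a lattice $P$ that is hyperbolic over every $\Z_pG$.

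This lattice is projective and nonsingular. The obstruction to a quadratic refinement lies in a Tate cohomology group of $C_2$, which is detected at $2$, so it vanishes. By construction $\sig(P)\equiv\xi$ modulo $4R^{(-1)^k}$. Adding a simple form, by (L1), we get $\sig(P)=\xi$. Adding some $H(Q)$, by (2), we get $\fd(P)=|J,h|$.
\end{proof}

\section{Variation of the invariants along bordisms}

In this section and the next, $L=L_{d,q}$ and $X=S^1\times L$. A homotopy equivalence $M\to X$ marks $M$. We use the exact sequences of Shaneson \cite{Sha} and Ranicki \cite{Ran2,Ran3}:
\begin{gather*}
0\to L^s_m(G)\to L^s_m(\Gamma)\xrightarrow{B}L^h_{m-1}(G)\to0,\\
0\to L^h_m(G)\to L^h_m(\Gamma)\xrightarrow{B}L^p_{m-1}(G)\to0 .
\end{gather*}
The map $B$ is left inverse to the product with the circle $t$. When the boundary is split, it is computed by restricting a surgery problem to a hypersurface. Up to sign it commutes with the Rothenberg sequences, through the projection $\Wh(\Gamma)\to\Pic$ of \eqref{eq:BHS}.

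\begin{lem}\label{lem:rho}
Let $f\colon M\to X$ and $f'\colon M'\to X$ be homotopy equivalences, joined by a normal bordism with obstruction $\theta\in L^h_{2k+1}(\Gamma)$. Then $\rho(M')-\rho(M)=\pm\sig(B\theta)$, with a sign independent of the bordism.
\end{lem}

\begin{proof}
Let $K$ be the connected sum of two copies of $\C P^4$ and four copies of $S^3\times S^5$. It is simply connected, with Euler characteristic $0$ and signature $2$. So $f\times\id_K$ and $f'\times\id_K$ are simple, and they split along $L\times K$ \cite{FH}. Let $V\to L\times K\times I$ be the restriction of the product bordism. Its projective surgery obstruction is $2B\theta$, by the product formula. Hence $2\sig(B\theta)=\sig(V)$, which is the difference of the $\rho$-invariants of the two ends of $V$.

One end is a hypersurface separating the ends of $\ol M\times K$. The intersection forms of $\ol M\times K$ vanish, by the K\"unneth formula. As in Section~\ref{sec:inv}, this hypersurface therefore has $\rho$-invariant $\rho(N\times K)=2\rho(M)$. The other end is treated in the same way.
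\end{proof}

\begin{lem}\label{lem:hcob}
Let $W$ be an $h$-cobordism from $M$ to $M'$, compatible with the markings. Let $x\in\Wh(\Gamma)$ be its torsion, and let $Q$ be the $\Pic$-component of $x$. Then, with universal signs,
\[
\rho(M')=\rho(M),\qquad \tau(M')=\tau(M)\pm(x-\ol x),\qquad\Delta(M')=\Delta(M)\,\fh(Q)^{\pm1}.
\]
\end{lem}

\begin{proof}
The first formula follows from Lemma~\ref{lem:rho}, and the second is Milnor's duality theorem \cite[\S10]{Mil}. For the third, cut $\ol W$ along a hypersurface $V$ with $\partial V=N\sqcup N'$, and let $Z$ be the positive half. Then $\partial Z=Y\cup_NY'$, where $Y=U_+$ and $Y'=V\cup_{N'}U'_+$. By Lemma~\ref{lem:glue}, $\Delta(Y')=\Delta(M')$.

The complex $C(Z,Y)$ is a finite free $\Z G[t]$-complex whose localization is the based acyclic $\Z\Gamma$-complex of $(W,M)$. The $\Pic$-component of the torsion is, up to sign, the class of such a complex over $\Z G$. Thus $D:=\det(Z,Y)$ is $Q^{\pm1}$.

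Lemma~\ref{lem:end} holds for $Z$, with the same proof. Since $W$ is an $h$-cobordism, the pairs $(Z,Y)$ and $(Z,Y')$ have no cohomology at infinity with $\Z G$ coefficients. So duality gives $C(Z,Y')\simeq C(Z,Y)^{2k+1-*}$ over $\Z G$. Hence $\det(Z,Y')\cong\ol D$, and
\begin{equation}\label{eq:lines}
\det(Y')\cong\det(Y)\otimes D\otimes\ol D{}^{-1}.
\end{equation}

It remains to compare the norms. Fix $\chi\neq1$ and nonzero vectors $y,y',z$ in the lines $\det(Y)_\chi$, $\det(Y')_\chi$, $\det(Z)_\chi$. Put $w=z/y$ and $w'=z/y'$. Put $c=zb_N/(yy')$, which lies in $\det(Z,\partial Z)_\chi$. Duality identifies this line with $\ol{\det(Z)_\chi}$. The long exact sequences of
\[
C(Y',N)\to C(Z,Y)\to C(Z,\partial Z),\qquad C(Y')\to C(Z)\to C(Z,Y')
\]
are dual to each other. This fact, and its counterpart with $Y$ and $Y'$ exchanged, give
\[
|w/\ol{w'}|=\|y'\|^2\,|c/\ol z|,\qquad |w'/\ol w|=\|y\|^2\,|c/\ol z| .
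\]
Choose $y'$ so that $w'=\ol w$, that is, $y'=yw/\ol w$. Both left sides are then $1$, so $\|y'\|=\|y\|$. Thus \eqref{eq:lines} is an isometry.
\end{proof}

The next construction is the geometric form of the projective surgery obstruction \cite{PR}.

\begin{lem}\label{lem:cap}
Let $f\colon M\to X$ be a homotopy equivalence. Then $\eta(f)|_L$ is the normal invariant of a simple homotopy equivalence $L'\to L$, and for $k=2$ we may take $L'=L$. For any such $L'$ there is a form $P$ with
\[
\rho(M)=\rho(L')+\sig(P),\qquad\Delta(M)=\Delta_q\,\fd(P).
\]
\end{lem}

\begin{proof}
Make $f$ transverse to $L$, with preimage $N$. The obstruction of $N\to L$ in $L^s_{2k-1}(G)$ maps to zero in $L^p_{2k-1}(G)$, since its image is $B$ of the obstruction of $f$. By (L2) it is detected in the $L$-theory of $C_2$, where the decorations agree. So it vanishes, and for $k>2$ surgery produces $L'$. For $k=2$ we have $\cN(L)=H^2(L;\Z/2)$. This group is zero for odd $d$, and it is detected by the codimension one Arf invariant for even $d$. So $\eta(f)|_L=0$.

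Let $A$ be a connected normal bordism from $L'$ to $N$. The manifold $Y=A\cup_NU_+$ has boundary $L'$, and it has a map to $L$ covered by bundle data. Use tildes for $G$-covers. The space $\wt Y/\wt A$ is the simply connected space $\wt M$ with $\wt U_-$ collapsed, and $\wt U_-$ has finitely many components. So $\pi_1(\wt Y)$ is normally finitely generated. Also $H_*(\wt Y)$ is finitely generated, by Lemma~\ref{lem:end}. Hence finitely many interior surgeries below the middle dimension make $\wt Y$ $(k-1)$-connected. These do not change the end.

The cohomology of $\wt Y$ at infinity is that of $S^{2k-1}$. So $H^i_c(\wt Y)=0$ for $i<k$, and $H^k_c(\wt Y)=H^k(\wt Y)$. By duality, $H_*(\wt Y,\wt L')$ is concentrated in degree $k$. There it equals $P=H_k(\wt Y)$, and the intersection form $\lambda$ on $P$ is nonsingular. The module $P$ is free over $\Z$. It has finite projective dimension, because $C(Y,L')$ is perfect. So it is projective. The bundle data give $\lambda$ a quadratic refinement \cite[\S5]{Wall}.

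For large $j$, the compact part of $Y$ cut off by $t^jN$ carries $H_k(Y)$, so it has the signatures of $P$. Hence $\rho(M)-\rho(L')=\pm\sig(P)$. Next, $\det(Y)=\det(L')\otimes(\det P)^{(-1)^k}$. For $v\in(\det P)_\chi$, formula \eqref{eq:norm} gives
\[
\|b_{L'}\,v^{(-1)^k}\|^2=|b_{L'}|\,|\det\lambda(v,v)|^{(-1)^k}.
\]
So $\Delta(M)=\Delta(Y)=\Delta_q\,\fd(P)^{\pm1}$, by Lemma~\ref{lem:glue}. The two signs can be removed by negating $P$ and, in view of \eqref{eq:square}, by adding a hyperbolic form.
\end{proof}

\section{Classification of homeomorphism types}

We use the following standard modification of a normal bordism. Along an interior loop, replace $S^1\times D^{2k}$ by the product of $S^1$ with a punctured Milnor or Kervaire manifold. This keeps the boundary fixed. It changes the obstruction by the product of the loop with an element of $L_{2k}(1)$.

With the loop $t$ we can thus change $B\theta$ by any element of $L_{2k}(1)$. With the loop $s$ we can change $\theta$ by any element of $L^s_{2k+1}(G)$, by (L2). The latter group maps onto $L^h_{2k+1}(G)$, because $\Wh(G)$ is torsion-free with trivial involution.

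\begin{proof}[Proof of Theorem~\ref{thm:structure}(1)]
Let $(M,f)$ and $(M',f')$ have the same invariants. Choose a normal bordism between them, with obstruction $\theta\in L^h_{2k+1}(\Gamma)$. By Lemma~\ref{lem:rho}, $\sig(B\theta)=0$. By Lemma~\ref{lem:form}(2), $B\theta\in L_{2k}(1)$. The modifications above make first $B\theta$ and then $\theta$ vanish. So $f$ and $f'$ are joined by an $h$-cobordism $W$.

Let $x$ be the torsion of $W$, with $\Pic$-component $Q$. By Lemma~\ref{lem:hcob}, $\fh(Q)=1$; in particular $Q\cong\ol Q$. By the same lemma, $x-\ol x$ has zero $NK_1^+$-component. Being anti-invariant, it has zero $NK_1^-$-component too. It also has zero $\Wh(G)$-component. Hence $x=\ol x$, and the equivalence $M'\to M$ defined by $W$ is simple.

So $W\to M\times I$ has a simple surgery obstruction $\theta^s\in L^s_{2k+1}(\Gamma)$. It is the image of $x$ in the Rothenberg sequence. Therefore $B\theta^s$ is, up to sign, the class of $H(Q)$ in $L^h_{2k}(G)$. This form has zero multisignature and discriminant $\fh(Q)=1$. By Lemma~\ref{lem:form}(1) its class lies in $L_{2k}(1)$, and augmentation shows that it is zero.

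Thus $\theta^s\in L^s_{2k+1}(G)$, and a modification along $s$ makes it vanish. Surgery gives an $s$-cobordism, so $[M,f]=[M',f']$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}(2)]
By surgery, $\eta$ is the normal invariant of a homotopy equivalence $M_0\to X$. Lemma~\ref{lem:cap} gives $L'$, and shows that every triple occurring with $\eta$ has the stated shape.

Now let $P$ and $\nu$ be given. The map $B$ is onto. So by Wall realization and Lemma~\ref{lem:rho}, there is $M_1\to X$, normally bordant to $M_0\to X$, with $\rho(M_1)=\rho(L')+\sig(P)$. Lemma~\ref{lem:cap} gives a form $P_1$ with $\sig(P_1)=\sig(P)$ and $\Delta(M_1)=\Delta_q\fd(P_1)$. Apply Lemma~\ref{lem:form}(2) to $P\oplus-P_1$ and use \eqref{eq:square}. This shows that $\fd(P)\fd(P_1)^{-1}\in\fh(\Pic)$.

Take an $h$-cobordism on $M_1$ with torsion in $\Pic\oplus NK_1^+$. By Lemma~\ref{lem:hcob}, a suitable choice of the two components adjusts $\Delta$ to $\Delta_q\fd(P)$ and the Nil invariant to $\nu$. It leaves $\eta$ and $\rho$ unchanged.
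\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:marked}]
Put $\Lambda=\delta^{2-k}R^+$ and $\Lambda_0=R^{(-1)^k}$. Since $d$ is odd, we have $R/\delta=\Z/d$, $\delta R=(1-\omega)R$ and $R^-=\delta R^+$. So $\Lambda_0$ has odd index in $\Lambda$, and
\begin{equation}\label{eq:lattice}
2\Lambda=4\Lambda+2\Lambda_0,\qquad 4\Lambda\cap2\Lambda_0=4\Lambda_0 .
\end{equation}
For $k>2$, Wall's classification \cite[Theorem 14E.7]{Wall}, read within one simple homotopy type, says that $L'\mapsto\rho(L')-\rho_q$ is a bijection from the simple structure set of $L$ onto $4\Lambda$; see also \cite{MW}. For $k=2$ we have $\Lambda=\Lambda_0$ and $\cN(L)=0$, and we use only $L'=L$.

The products $S^1\times L'$ realize each $L'$ in Theorem~\ref{thm:structure}(2). Elements of $4\Lambda$ do not affect the signs $(-1)^{\xi_\chi/2}$. So that theorem, Lemma~\ref{lem:odd}(3) and \eqref{eq:lattice} show that the marked manifolds of type $X_q$ realize exactly $\cB^k_{d,q}\times NK_1(\Z G)$. On $\cB^k_{d,q}$, the element $(1-\omega)^k\rho$ lies in $R$ and reduces to $2^k/q$ in $R/\delta$. Hence $\rho$ determines $q$.

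For injectivity, let $M_1$ and $M_2$ have the same invariants. Choose marking-preserving equivalences $f_i\colon M_i\to X$. By Theorem~\ref{thm:structure}(1), it suffices to show that $\eta(f_1)=\eta(f_2)$.

Suppose $k>2$, and let $L_i'$ be as in Lemma~\ref{lem:cap}. Then $\rho(L_1')-\rho(L_2')$ lies in $4\Lambda\cap2\Lambda_0=4\Lambda_0$. By (L1) and Wall's bijection, $L_1'$ and $L_2'$ differ by the action of $L^s_{2k}(G)$. So $\eta(f_1)$ and $\eta(f_2)$ agree on $L$. This also holds trivially for $k=2$.

Finally, $H^{2j-1}(L;\Z)$ and $H^{2j-1}(L;\Z/2)$ vanish for $j<k$. So the two normal invariants differ only on the top cell, by an element of $L_{2k}(1)$. That element is the difference of their surgery obstructions, which is zero.
\end{proof}

\section{Computation of the action on markings}

\begin{lem}\label{lem:transpose}
Transposition of matrices acts as $-1$ on $NK_1(\Z G)$.
\end{lem}

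\begin{proof}
Let $\Z_{(d)}$ be the localization of $\Z$ at the integers prime to $d$. The functor $NK_1$ commutes with localization at integers \cite{Wei81}, and $\Z[1/d]G$ is regular. So $NK_1(\Z G)$ is $d$-power torsion, and it injects into $K_1(A)$, where $A=\Z_{(d)}G[t]$.

The maximal spectrum of $A$ is the union of a subspace of $\operatorname{Spec}(A/d)$ and a subspace of $\operatorname{Spec}\Q G[t]$. Both have dimension at most one. By Bass's stability theorem \cite[V, \S\S3--4]{Bass}, $GL_2(A)\to K_1(A)$ is onto. The units of $A$ are constant, so elements of $NK_1$ are represented in $SL_2(A)$. There the transpose of a matrix is conjugate to its inverse.
\end{proof}

\begin{prop}\label{prop:action}
Changes of marking act on $(\rho,\Delta,\nu)$ as follows.
\begin{enumerate}
\item Negating the generator of $H_{2k-1}(\wt M)$ gives $(-\rho,\Delta,\nu)$.
\item An automorphism $\gamma$ of $\Gamma$ with $\gamma(t)\in tG$ acts on $\rho$ and $\Delta$ through $\gamma|_G$. It acts on $\nu$ through the induced automorphism of $\Z G[t]$.
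\item The inversion of $\Gamma$ gives $((-1)^k\rho,\Delta,\nu)$.
\end{enumerate}
\end{prop}

\begin{proof}
In (1) and (2) we may keep the same $N$ and $U_+$, and the assertions follow from the definitions.

In (3), the oriented manifold $N$ is kept, the ends are exchanged, and $G$ is inverted. So $\rho$ becomes $\ol\rho=(-1)^k\rho$, and $\Delta$ becomes $\ol{\Delta(U_-)}$. Write $\Delta(U_+)=\Delta_q\fd(P)$, by Lemma~\ref{lem:cap}. By Lemma~\ref{lem:glue}, $\Delta(U_-)=\Delta_q\fd(P)^{-1}$. Its conjugate is $\Delta(U_+)$, by \eqref{eq:square}.

The duality involution on $\Wh(\Gamma)$ is inversion followed by transposition. By Lemma~\ref{lem:transpose}, inversion is therefore $x\mapsto-\ol x$ on $NK_1^+\oplus NK_1^-$. This fixes the Nil part of $\tau(M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n=1$ the orbit space is a torus, and $GL_2(\Z)$ is transitive on the subgroups of $\Z^2$ with quotient $C_\ell$. For even $n$, apply Proposition~\ref{prop:homotopy}.

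Let $n=2k-1>1$ and $m=\ell/d$. The automorphism $s\mapsto s^a$, $t\mapsto ts^b$ fixes $t^ms$ exactly when $a\equiv1-mb \bmod d$. It is then $\gamma_u$ with $u=1-mb$. So $\Aut(\Gamma,\Pi)$ is generated by the $\gamma_u$ and the inversion. By Proposition~\ref{prop:action}, the inversion acts as an element of $\{\pm1\}$. Theorems~\ref{thm:reduction} and~\ref{thm:marked} now give the bijection.

We saw above that $\rho$ determines $q$. The remaining assertions are Lemma~\ref{lem:odd}(1,2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:prime}]
Here $NK_1=0$ and $U_{p,p}=(\Z/p)^\times$. Rim's theorem identifies $\Pic(\Z C_p)$ with the class group of $\Q(\zeta_p)$. The norm onto the class group of the real subfield is surjective \cite[Theorem 10.1]{Wash}, so $\Pic^-(\Z C_p)=\Cl_p^-$. Reducing $(1-\omega)^k\rho$ modulo $\delta$ shows that $(\varepsilon,u)\in\{\pm1\}\times U_{p,p}$ multiplies $q$ by $\varepsilon u^{\pm k}$. So the stabilizer of $q$ is isomorphic to $\{u:u^k=\pm1\}$.
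\end{proof}

The last lemma uses Dennis--Stein symbols, as do the nonvanishing results for $NK_1$ in \cite{Wei09,Nic}.

\begin{lem}\label{lem:homothety}
For an odd prime $p$, the homothety $\gamma\colon t\mapsto ts$ acts nontrivially on $NK_1(\Z C_{p^2})$.
\end{lem}

\begin{proof}
Put $x=s-1$ and $A=\F_pC_p=\F_p[x]/(x^p)$. The ring $\Z C_{p^2}$ is the pullback of the surjections from $\Z C_p$ and from the regular ring $\Z[\zeta_{p^2}]$ onto $A$. So there is a $\gamma$-equivariant Mayer--Vietoris sequence
\[
NK_2(\Z C_p)\to NK_2(A)\to NK_1(\Z C_{p^2}).
\]
Similarly, $\Z C_p$ is the pullback of $\Z$ and $\Z[\zeta_p]$ over $\F_p$, and these three rings are regular. So $NK_2(\Z C_p)$ comes from the birelative $K_2$ of the ideals $(x)$ and $(1+s+\dots+s^{p-1})$ in $\Z C_p[t]$. That group is generated by the symbols $\langle a,b\rangle$ with $a$ in the first ideal and $b$ in the second \cite{GL}. In $A[t]$ we then have $a\in(x)$ and $b\in(x^{p-1})$.

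Consider the homomorphism
\[
\operatorname{dlog}\colon K_2(A[t])\to\Omega^2_{A[t]}=A[t]\,dx\wedge dt,\qquad\langle a,b\rangle\mapsto\frac{da\wedge db}{1-ab}.
\]
It sends the symbols above to multiples of $x^{p-1}$, hence of $x^2$. Modulo $x^2$, it sends $\langle x,t\rangle\in NK_2(A)$ to $(1+xt)\,dx\wedge dt$. It sends $\gamma\langle x,t\rangle=\langle x,st\rangle$ to $(1+x+xt)\,dx\wedge dt$. So $\gamma$ moves the image of $\langle x,t\rangle$ in $NK_1(\Z C_{p^2})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:orbit}]
(1) For $(T_\ell)$, use a reflection of $S^1$. Otherwise, by Theorem~\ref{thm:marked} and Proposition~\ref{prop:action}, the orbit space has a homeomorphism inducing the inversion of $\Gamma$. A lift of it conjugates each deck transformation to its inverse.

(2) Homeomorphism types of orbit spaces are the orbits of $\{\pm1\}\times\Aut(\Gamma)$ on $\cM_d^k$. If $\ell$ is square-free, then $NK_1=0$ and $U_{\ell,d}\cong\Aut(G)$. So these are also the orbits of $\{\pm1\}\times U_{\ell,d}$.

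Now suppose that $d=p^2$ divides $\ell$, and put $m=\ell/d$. A translate of a lattice is not contained in finitely many proper subspaces. So we can choose $\beta=(\rho,\Delta)\in\cB_d^k$ such that only the elements $\pm1$ of $\Aut(G)$ carry $\rho$ to $\pm\rho$.

If $d\mid m$, then $U_{\ell,d}$ acts trivially on $\cB_d^k$. So $(\beta,0)$ and its image under $s\mapsto s^2$ are distinct actions with the same orbit space.

If $d\nmid m$, consider $(\beta,\nu)$ and $(\beta,\gamma\nu)$, which have the same orbit space. If they are conjugate, then $\gamma\nu=\gamma_u\nu$ for some $u\in U_{\ell,d}$ with $u\equiv\pm1\bmod d$. For $u\equiv1$ we have $\gamma_u=\gamma^j$ with $p\mid j$, so $\gamma\nu=\nu$. There is at most one $u\equiv-1$, and it satisfies $\gamma_u^2=1$. By Lemma~\ref{lem:homothety}, $\gamma$ acts with odd order greater than one. So $\ker(\gamma-1)$ and $\ker(\gamma-\gamma_u)$ are proper subgroups of $NK_1(\Z G)$. Any $\nu$ outside their union gives two distinct actions.
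\end{proof}

\end{document}
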